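# Lorentz-covariant twist-4 GPDs of the proton at arbitrary skewness in the quark-diquark model

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate all eight twist-4 quark generalized parton distributions (GPDs) of the proton, for all momentum fractions $x$ and any skewness $\xi$, in the covariant quark-diquark model. Scalar and axial-vector diquarks are included, with general vertex functions. Each twist-4 GPD is a fixed combination of twist-2 GPDs plus total $x$-derivatives, and three such derivatives suffice for each vertex. Polynomiality and all form factor sum rules hold exactly, with explicit $\delta(x)$ and $\delta'(x)$ zero modes. For a scalar diquark, the required input is uniquely fixed by the wave function overlaps at $\xi=0$. Applied to the light-front quark-diquark model (LFQDM), the result gives closed forms that obey the sum rules without new parameters, although they do not preserve positivity at small $x$. We also show that the earlier on-shell LFQDM result for $H_3$ has a divergent first moment at small $-t$ and violates its sum rule at larger $-t$.

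## I. Introduction

In quantum chromodynamics (QCD), the structure of the proton is described by a family of quark correlation functions. Parton distribution functions (PDFs) resolve longitudinal momentum, and form factors (FFs) resolve transverse position. Transverse momentum-dependent distributions (TMDs) and GPDs [1] give three-dimensional pictures, and both are limits of generalized TMDs (GTMDs). A spin-1/2 target has eight quark GPDs at twist-4, four chiral-even and four chiral-odd [2]. They probe the dependent ("bad") components of the quark field and so test the dynamics of a model closely.

Covariant quark-diquark models [3,4] are well understood at twist-2, where their GPDs are known for all $x$ and $\xi$ and have double distribution representations [5–7]. At higher twist, the Lorentz sum rules can require zero modes at $x=0$ [8–10]. Off-forward Lorentz invariance relations have been derived at twist-3 [11]. For the unpolarized twist-4 PDF, Lorcé, Pasquini and Schweitzer [12] found such a relation and showed that light-front models with on-shell quarks violate it.

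The LFQDM [13] uses wave functions based on soft-wall AdS/QCD. Sharma and Dahiya computed its twist-4 TMDs and GTMDs [14], and the GPDs $H_3$, $E_3$, $\tilde H_3$ at $\xi=0$ [15], all with an on-shell struck quark. The on-shell method has recently been extended to $\xi\neq0$ for pseudoscalar mesons, in the region $x>\xi$ [16]. Pion twist-4 GTMDs have also been studied with a contact interaction [17]. We know of no calculation of proton twist-4 GPDs that covers $\xi\ne0$ and the central region $|x|<|\xi|$, or that satisfies the FF sum rules.

Our objective is to supply this calculation. The main result is Eq. (23), and Eq. (36) is its closed form for the LFQDM. We borrow the Laplace representation of the vertex and the idea of transverse-momentum-dependent double distributions from the twist-2 work of Hwang and Müller [6].

Section II describes the model, and Sec. III the correlator and its sum rules. The GPDs are derived in Sec. IV and related to GTMDs and TMDs in Secs. V and VI. Section VII discusses their properties and compares them with Ref. [15]. Section VIII concludes.

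## II. Light-front and covariant quark-diquark models

We write $\bar x=1-x$ and denote the proton and quark masses by $M$ and $m$. The scalar-diquark wave functions form a matrix in quark helicity (rows) and proton helicity (columns),

$$
\Psi=\begin{pmatrix}\psi_C&(k^1-ik^2)\psi_B\\-(k^1+ik^2)\psi_B&\psi_C\end{pmatrix}. \tag{1}
$$

In the LFQDM [13,15], $\psi_C=\varphi_1$ and $\psi_B=\varphi_2/(xM)$, with

$$
\varphi_i=\frac{4\pi}{\kappa}\sqrt{\frac{L}{\bar x}}\;x^{a_i}\bar x^{b_i}\exp\Big[-\frac{L\,\mathbf k_\perp^2}{2\kappa^2\bar x^2}\Big],\qquad L=\log\frac1x. \tag{2}
$$

Here $\kappa=0.4$ GeV, $M=0.938$ GeV and $m=0.055$ GeV. The parameters $(a_1,b_1,a_2,b_2)$ are $(0.280,\,0.1716,\,0.84,\,0.2284)$ for $u$ and $(0.5850,\,0.7000,\,0.9434,\,0.64)$ for $d$.

The vector-diquark wave functions of the LFQDM are $-N_0\Psi\sigma_3/\sqrt3$ and $\pm\sqrt{2/3}\,N_1\Psi\sigma_\mp$. In an overlap, the parts proportional to $1$, $\sigma_3$ and $\sigma_{1,2}$ in proton helicity are therefore multiplied by

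$$
c_{0,L}=C_S^2N_S^2+\tfrac13C_A^2(N_0^2\pm2N_1^2),\qquad c_T=C_S^2N_S^2-\tfrac13C_A^2N_0^2, \tag{3}
$$

with the flavor-dependent constants listed in Ref. [15].

In the covariant model, a proton of momentum $p$ emits a quark of momentum $k$ and leaves a scalar diquark of momentum $K=p-k$ and mass $M_X$. The amplitude, including the quark propagator, is

$$
\chi=\big[A(k^2)+B(k^2)\not k\big]u(p). \tag{4}
$$

We allow any real rational functions $A,B=O(1/k^4)$ whose poles lie at $k^2=\mu^2$, with $\mu>0$ and $\mu+M_X>M$. The dipole model [4], with $A=mB\propto(\Lambda^2-k^2)^{-2}$, is one example. For an on-shell diquark, the good components of $\chi$ reproduce Eq. (1) with

$$
\psi_C=\frac{A+xMB}{\sqrt{\bar x}},\qquad \psi_B=\frac{B}{\sqrt{\bar x}},\qquad k^2=xM^2-\frac{\mathbf k_\perp^2+xM_X^2}{\bar x}. \tag{5}
$$

The difference from the on-shell method is displayed by the identity

$$
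2k^+\chi=(\not k+m)\gamma^+\chi+\gamma^+(\not k-m)\chi. \tag{6}
$$

References [14–16] retain only the first term. The second is invisible at twist-2, but at twist-4 it cancels the $1/k^+$ pole of the first. We keep both.

## III. GPD correlator and parameterization at twist-4

We use $a^\pm=a^0\pm a^3$, $P=(p+p')/2$ with $\mathbf P_\perp=0$, and $\Delta=p'-p$. With $t=\Delta^2\le0$ and $\tau=-t/4M^2$, we have $P^2=M^2(1+\tau)$.

Define null vectors $n$ and $v=2P-P^2n$ by $\not n=\gamma^+/P^+$ and $\not v=P^+\gamma^-$. Then $n\cdot\Delta=-2\xi$ and $n\cdot v=2$. Let $e$ be a transverse vector, and write $\Delta_e=e\cdot\Delta$. The model has no gauge field, so the correlator is

$$
\mathcal F[\Gamma]=2P^+F^{[\Gamma]}=\int\frac{dz}{2\pi}e^{ixz}\langle p'|\bar\psi(-zn/2)\,\Gamma\,\psi(zn/2)|p\rangle. \tag{7}
$$

With $\langle X\rangle=\bar u(p')Xu(p)$, we abbreviate
$$S=\langle1\rangle,\quad N=\langle\not n\rangle,\quad \Pi=\langle\gamma_5\rangle,\quad \tilde N=\langle\not n\gamma_5\rangle,\quad W=\langle\not e\rangle,\quad \Theta=\langle\not n\not e\rangle.$$
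After the Gordon identity is used, the standard twist-2 parameterization reads

$$
\begin{aligned}
\mathcal F[\not n]&=\mathcal V\equiv(H+E)N-\frac EM S,\\
\mathcal F[\not n\gamma_5]&=\mathcal A\equiv\tilde H\tilde N-\frac{\xi\tilde E}{M}\Pi,\\
\mathcal F[\not n\not e]&=\mathcal T\equiv H_T\Theta-\frac{E_T}{2M}(\Delta_eN+2\xi W)-\frac{\tilde H_T}{M^2}\Delta_eS+\frac{\tilde E_T}{M}W.
\end{aligned} \tag{8}
$$

The twist-4 parameterization of Ref. [2], in the normalization of Ref. [15], is

$$
\mathcal F[\not v]=M^2\mathcal V_3,\qquad \mathcal F[\not v\gamma_5]=M^2\mathcal A_3,\qquad \mathcal F[\not v\not e]=-M^2\mathcal T_3. \tag{9}
$$

The subscript means $H\to H_3$, $H_T\to H_{3T}$, and so on. The last sign arises when $i\sigma^{j-}\gamma_5$ is traded for its dual. We use the standard sign of $E$ and $E_3$, which is opposite to that of the expressions in Ref. [15].

All the spinor algebra we need is collected in Table I. Its entries follow from $\not v=\not p+\not p'-P^2\not n$ and the Dirac equations, together with $n\cdot p=1+\xi$, $n\cdot p'=1-\xi$ and $e\cdot p'=-e\cdot p=\Delta_e/2$.

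**Table I.** Reduction of the bilinears.

| $X$ | $\langle\not vX\rangle$ | $\langle\not n\not vX\rangle$ | $\langle\not v\not nX\rangle$ |
|---|---|---|---|
| $1$ | $2MS-P^2N$ | $2(1-\xi)S$ | $2(1+\xi)S$ |
| $\gamma_5$ | $-P^2\tilde N$ | $2(1-\xi)\Pi-2M\tilde N$ | $2(1+\xi)\Pi+2M\tilde N$ |
| $\not e$ | $-\Delta_eS-P^2\Theta$ | $2(1-\xi)W-2M\Theta-\Delta_eN$ | $2(1+\xi)W+2M\Theta+\Delta_eN$ |

Integration over $x$ gives local currents. For $w=n$ or $w=v$, Lorentz covariance requires

$$
\begin{aligned}
\int dx\,\mathcal F[\not w]&=(F_1+F_2)\langle\not w\rangle-\frac{w\cdot P}{M}F_2S,\\
\int dx\,\mathcal F[\not w\gamma_5]&=G_A\langle\not w\gamma_5\rangle+\frac{w\cdot\Delta}{2M}G_P\Pi,\\
\int dx\,\mathcal F[\not w\not e]&=A_T\langle\not w\not e\rangle-\frac{B_T}{2M}\big(\Delta_e\langle\not w\rangle-w\cdot\Delta\,W\big)-\frac{w\cdot P}{M^2}\tilde A_T\Delta_eS.
\end{aligned} \tag{10}
$$

The choice $w=n$ identifies these FFs as first moments of the twist-2 GPDs. The choice $w=v$, with $v\cdot P=P^2$, $v\cdot\Delta=2\xi P^2$ and Table I, gives the sum rules

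$$
\begin{aligned}
&\textstyle\int dx\,H_3=(1-\tau)F_1-2\tau F_2, &&\textstyle\int dx\,E_3=-2F_1-(1-\tau)F_2,\\
&\textstyle\int dx\,\tilde H_3=-(1+\tau)G_A, &&\textstyle\int dx\,\tilde E_3=-(1+\tau)G_P,\\
&\textstyle\int dx\,H_{3T}=(1+\tau)A_T, &&\textstyle\int dx\,E_{3T}=(1+\tau)B_T,\\
&\textstyle\int dx\,\tilde H_{3T}=-A_T-B_T-(1+\tau)\tilde A_T,\quad &&\textstyle\int dx\,\tilde E_{3T}=0.
\end{aligned} \tag{11}
$$

## IV. Expressions of twist-4 GPDs

### A. Scalar diquark

Let $k'=p'-K$, and let $\chi'$ be the final-state amplitude. The spectator diagram is

$$
\mathcal F[\Gamma]=i\int\frac{d^4K}{(2\pi)^4}\,\delta\big(x-n\cdot(P-K)\big)\frac{\bar\chi'\,\Gamma\,\chi}{K^2-M_X^2+i0}. \tag{12}
$$

Write $A(k^2)=\int_0^\infty dr\,\hat A(r)e^{rk^2}$, and similarly for $B$. Exponentiate the diquark propagator as well, and call the three Schwinger parameters $\omega y$, $\omega y'$ and $\omega\beta$, where $\beta=1-y-y'$. After the shift $K=yp+y'p'-\ell$, the exponent becomes

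$$
\omega\big[yk^2+y'k'^2+\beta(K^2-M_X^2)\big]=\omega(\ell^2-\Omega),\qquad
\Omega=\beta M_X^2-\beta(1-\beta)M^2-yy't. \tag{13}
$$

The quark momenta are $k=\beta p-y'\Delta+\ell$ and $k'=\beta p'+y\Delta+\ell$. The argument of the delta function is $x-\beta-\alpha\xi-n\cdot\ell$, with $\alpha=y'-y$.

The Wick-rotated Gaussian integral gives $\pi^2/\omega^2$, whose $\omega$ dependence cancels the Jacobian $\omega^2$. With $\hat C=\hat A+\beta M\hat B$, we define

$$
d\rho_{CB}=\frac{dy\,dy'\,d\omega}{16\pi^2}\,e^{-\omega\Omega}\,\hat C(\omega y')\hat B(\omega y),\qquad
[\![f\,C'B]\!]=\int d\rho_{CB}\,f\,\delta(x-\beta-\alpha\xi), \tag{14}
$$

for any function $f(y,y',\omega)$. The domain is $y,y',\beta\ge0$ and $\omega>0$. The pairs $C'C$, $B'C$ and $B'B$ are treated in the same way, and the bracket is extended linearly.

These weights are finite, even after multiplication by $\omega^{-2}$. At small $\omega$ this follows from $\hat A(r),\hat B(r)=O(r)$. At large $\omega$ it follows from $\mu+M_X>M$, which implies $(1-\beta)\mu^2+\Omega>0$. The weights also have the exchange symmetry $\rho_{ij}(y,y')=\rho_{ji}(y',y)$.

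Since $n^2=0$, Gaussian integration by parts removes $n\cdot\ell$ from the delta function and replaces

$$
\ell^\mu\to n^\mu D,\qquad \ell^\mu\ell^\nu\to n^\mu n^\nu D^2-\frac{g^{\mu\nu}}{2\omega},\qquad D=\frac{1}{2\omega}\frac{\partial}{\partial x}. \tag{15}
$$

We also have $\gamma^\mu\Gamma\gamma_\mu=-2\eta\Gamma$, with $\eta=1,-1,0$ for vector, axial and tensor $\Gamma$. Hence

$$
\mathcal F[\Gamma]=\Big[\!\!\Big[\Big\langle\big(C'+B'(y\not\Delta+D\not n)\big)\,\Gamma\,\big(C+B(-y'\not\Delta+D\not n)\big)\Big\rangle\Big]\!\!\Big]+\eta\,g\,\langle\Gamma\rangle, \tag{16}
$$

where $g=[\![B'B/\omega]\!]$.

The Dirac equations give $\not\Delta u=(\not v+P^2\not n-2M)u$, and the same expression with opposite sign next to $\bar u(p')$. The two factors surrounding $\Gamma$ therefore become $U'-Y'\not v+Z'\not n$ and $U-Y\not v+Z\not n$, where

$$
Y=y'B,\qquad U=C+2MY,\qquad Z=BD-P^2Y. \tag{17}
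$$

The primed quantities are defined likewise, with $Y'=yB'$. Both factors now lie in the algebra generated by $\not n$ and $\not v$, in which $\not n^2=\not v^2=0$ and $\{\not n,\not v\}=4$. Set
$$h_0=[\![U'U]\!],\quad h_\pm=[\![Y'U\pm U'Y]\!],\quad h_2=[\![Y'Y]\!],\quad z_\pm=[\![Z'U\pm U'Z]\!],\quad z_2=[\![Z'Z]\!].$$
Let $\epsilon=1$ for $X=1$, and $\epsilon=-1$ for $X=\gamma_5,\not e$. Multiplying out gives

$$
\begin{aligned}
\mathcal F[\not nX]&=(h_0+\eta g)\langle\not nX\rangle-[\![Y'U]\!]\langle\not v\not nX\rangle-\epsilon[\![U'Y]\!]\langle\not n\not vX\rangle+4\epsilon h_2\langle\not vX\rangle,\\
\mathcal F[\not vX]&=(h_0+\eta g)\langle\not vX\rangle+[\![Z'U]\!]\langle\not n\not vX\rangle+\epsilon[\![U'Z]\!]\langle\not v\not nX\rangle+4\epsilon z_2\langle\not nX\rangle.
\end{aligned} \tag{18}
$$

We insert Table I and compare with Eqs. (8) and (9). At twist-2 this gives

$$
\begin{aligned}
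&H+E=h_0+g-4P^2h_2, &&E=2M(h_++\xi h_-)-8M^2h_2,\\
&\tilde H=H_T-g, &&\xi\tilde E=2M(h_-+\xi h_+),\\
&H_T=h_0-2Mh_++4P^2h_2,\quad &&E_T=2Mh_+,\\
&\tilde H_T=-4M^2h_2, &&\tilde E_T=-2Mh_-,
\end{aligned} \tag{19}
$$

and at twist-4

$$
\begin{aligned}
&M^2(H_3+E_3)=4z_2-P^2(h_0+g), &&ME_3=-2M(h_0+g)-2(z_+-\xi z_-),\\
&\tilde H_3=-H_{3T}+(1+\tau)g, &&M\xi\tilde E_3=-2(z_--\xi z_+),\\
&M^2H_{3T}=P^2h_0+2Mz_++4z_2,\quad &&ME_{3T}=-2z_+,\\
&\tilde H_{3T}=-h_0, &&M\tilde E_{3T}=-2z_-.
\end{aligned} \tag{20}
$$

The terms containing $D$ combine into three total derivatives,

$$
\begin{aligned}
I&=\frac1M\partial_x\Big[\!\!\Big[\frac{B'C-C'B+2M\alpha B'B}{\omega}\Big]\!\!\Big],\\
J&=\frac1M\partial_x\Big[\!\!\Big[\frac{B'C+C'B+2M(1-\beta)B'B}{\omega}\Big]\!\!\Big],\\
Q&=\frac1M\partial_x\Big[\!\!\Big[\frac{B'C+C'B-2M\tau(1-\beta)B'B}{\omega}\Big]\!\!\Big]+\frac1{M^2}\partial_x^2\Big[\!\!\Big[\frac{B'B}{\omega^2}\Big]\!\!\Big],
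\end{aligned} \tag{21}
$$

understood as distributions in $x$. By Eq. (17),

$$
z_+=-P^2h_++\tfrac M2J,\qquad z_-=-P^2h_-+\tfrac M2I,\qquad z_2=(P^2)^2h_2+\tfrac{M^2}{4}(Q-J). \tag{22}
$$

Substituting these into Eq. (20) and using Eq. (19), we obtain our main result:

$$
\boxed{\begin{aligned}
H_3&=(1-\tau)H-2\tau E-2\xi(1+\tau)\tilde E_T+Q-\xi I,\\
E_3&=-2H-(1-\tau)E+2\xi(1+\tau)\tilde E_T-J+\xi I,\\
\tilde H_3&=-(1+\tau)\tilde H-Q,\\
\xi\tilde E_3&=-(1+\tau)(\xi\tilde E+2\tilde E_T)+\xi J-I,\\
H_{3T}&=(1+\tau)H_T+Q,\\
E_{3T}&=(1+\tau)E_T-J,\\
\tilde H_{3T}&=-H_T-E_T-(1+\tau)\tilde H_T,\\
\tilde E_{3T}&=-(1+\tau)\tilde E_T-I.
\end{aligned}} \tag{23}
$$

No approximation to Eq. (12) has been made, and no restriction has been placed on $x$ or $\xi$. The steps from Eq. (16) onward hold for any finite weights with the stated exchange symmetry, whether or not they come from a vertex.

### B. Axial-vector diquark

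We use the coupling of Ref. [3],
$$\chi^\mu=(A+B\not k)u^\mu,\qquad u^\mu=(\gamma^\mu+p^\mu/M)\gamma_5u,$$
with $A,B=O(1/k^6)$. The polarization sum is the physical one, $-g_{\mu\nu}+K_\mu K_\nu/M_X^2$.

Each $u^\mu$ satisfies $(\not p-M)u^\mu=0$. The calculation above therefore applies unchanged to the $-g_{\mu\nu}$ term, with

$$
\langle X\rangle\to-\bar u'^\mu Xu_\mu=\Big\langle\gamma^\mu\tilde X\gamma_\mu-\frac{\not p\tilde X+\tilde X\not p'}{M}+r\tilde X\Big\rangle, \tag{24}
$$

where $\tilde X=\gamma_5X\gamma_5$ and now $r=1+2\tau$. On the basic bilinears this reads

$$
\begin{aligned}
&S\to(r+2)S, &&N\to-rN+4S/M, &&W\to-rW,\\
&\Pi\to(r-2)\Pi,\quad &&\tilde N\to-r\tilde N+4\xi\Pi/M,\quad &&\Theta\to(r-2)\Theta-2(\Delta_eN+2\xi W)/M.
\end{aligned} \tag{25}
$$

The GPDs thus undergo the same linear map at twist-2 and at twist-4:

$$
\begin{aligned}
&H\to(4-r)H-2(r-1)E,\quad &&E\to(r-2)E-4H,\\
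&\tilde H\to-r\tilde H, &&\tilde E\to(r-2)\tilde E-4\tilde H,\\
&H_T\to(r-2)H_T, &&E_T\to4H_T-rE_T,\\
&\tilde H_T\to(r+2)\tilde H_T+2E_T, &&\tilde E_T\to-r\tilde E_T.
\end{aligned} \tag{26}
$$

For the remaining term, $K_\mu\chi^\mu/M_X=\gamma_5(A_P+B_P\not k)u$, with

$$
A_P=\frac{\zeta A-k^2B}{M_X},\qquad B_P=\frac{A-\zeta B}{M_X},\qquad \zeta=\frac{M_X^2-M^2-k^2}{2M}. \tag{27}
$$

As part of the definition of the model, we have set $K^2=M_X^2$ in $\zeta$. This has no effect for $x>|\xi|$. The term contributes the scalar-diquark GPDs of the vertex $(A_P,B_P)$, and the two factors of $\gamma_5$ reverse the sign of the chiral-odd ones.

Adding this contribution to Eq. (26) gives all eight axial-diquark GPDs. The $u$ quark receives scalar and axial contributions, while the $d$ quark receives only the axial one.

## V. Relation with GTMDs

At $\xi=0$, the twist-2 GTMDs are linear combinations of the products

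$$
\Phi_{ij}=\frac{1}{16\pi^3}\,\psi_i\big(x,\mathbf k_\perp+\tfrac{\bar x}{2}\mathbf\Delta_\perp\big)\,\psi_j\big(x,\mathbf k_\perp-\tfrac{\bar x}{2}\mathbf\Delta_\perp\big),\qquad i,j\in\{B,C\}. \tag{28}
$$

Insert Eq. (5) with Laplace variables $\omega y$ and $\omega y'$, where $y+y'=\bar x$. The Jacobian is $\omega\bar x$, and completing the square gives

$$
\Phi_{ij}=\int d\rho_{ij}\,\delta(x-\beta)\,\frac{\omega}{\pi}\exp\Big[-\omega\big(\mathbf k_\perp+\tfrac\alpha2\mathbf\Delta_\perp\big)^2\Big]. \tag{29}
$$

Conversely, take any weights that obey Eq. (29). At $\xi=0$ and $\Gamma=\not nX$, the factors in Eq. (16) are Gaussian averages of $C+B(\not\ell_\perp-y'\not\Delta)$ and its final-state counterpart. On good components they act as the matrix (1). Equation (19) then reproduces the usual twist-2 overlaps.

For $t<0$, Eq. (29) determines the weights uniquely. Its Fourier transform in $\mathbf k_\perp$, with $r_1$ along $\mathbf\Delta_\perp$, is
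$$\int d\rho_{ij}\,\delta(x-\beta)\exp\big[-(r_1^2+r_2^2)/4\omega-i\alpha r_1|\mathbf\Delta_\perp|/2\big].$$
At fixed $r_1$, the dependence on $r_2^2$ is a Laplace transform in $1/\omega$, which is injective. Dividing out $e^{-r_1^2/4\omega}$ leaves a Fourier transform in $\alpha$, which is also injective. Within the form (16), the zero-skewness overlaps therefore fix all twist-4 GPDs at every skewness.

Suppose now that the overlaps are Gaussian. The unique weights are read off at once:

$$
\Phi_{ij}=f_{ij}(x,t)\frac{e^{-\mathbf k_\perp^2/s(x)}}{\pi s(x)}\quad\Longrightarrow\quad
d\rho_{ij}=f_{ij}(\beta,t)\,\delta(\alpha)\,\delta\Big(\omega-\frac1{s(\beta)}\Big)d\beta\,d\alpha\,d\omega. \tag{30}
$$

For $f_{CB}=f_{BC}$ we have $I=\tilde E_T=0$, the GPDs are independent of $\xi$, and

$$
\begin{aligned}
J&=\frac2M\partial_x\big[s\,(f_{CB}+M\bar xf_{BB})\big],\\
Q&=\frac2M\partial_x(sf_{CB})-2\tau\,\partial_x(\bar x\,sf_{BB})+\frac1{M^2}\partial_x^2(s^2f_{BB}).
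\end{aligned} \tag{31}
$$

The functions $f_{ij}$ are extended by zero outside $0<x<1$. We write $q=-t/4$ and give two cases.

The first is the covariant Gaussian vertex $B=\mathcal Ne^{k^2/2\kappa^2}$, $A=mB$, which is the limit $j\to\infty$ of $\mathcal N(1-k^2/2j\kappa^2)^{-j}$. It has $s=\kappa^2\bar x$ and

$$
f_{BB}=\frac{\mathcal N^2\kappa^2}{16\pi^2}\exp\frac{xM^2-xM_X^2/\bar x-\bar xq}{\kappa^2},\qquad
\frac{f_{CB}}{f_{BB}}=\frac{f_{CC}}{f_{CB}}=m+xM. \tag{32}
$$

The second is the LFQDM. Equation (2) gives $s=\kappa^2\bar x^2/L$ and

$$
\begin{aligned}
f_{CC}&=x^{2a_1+q/\kappa^2}\bar x^{2b_1+1},\\
Mf_{CB}&=x^{a_1+a_2-1+q/\kappa^2}\bar x^{b_1+b_2+1},\\
M^2f_{BB}&=x^{2a_2-2+q/\kappa^2}\bar x^{2b_2+1}.
\end{aligned} \tag{33}
$$

These are integrable because $a_2>1/2$, so Eq. (23) applies.

The vector diquark of the LFQDM is specified by the helicity factors (3), not by a covariant vertex. We include it by defining

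$$
\mathcal F^{\nu}[\Gamma]=c\,\mathcal F[\Gamma]+(c'-c)\,\frac{\bar x}{2}f_{CB}\,\big\langle[\not\Delta,\Gamma]\big\rangle, \tag{34}
$$

with $(c,c')=(c_0,c_T)$, $(c_L,c_L)$ and $(c_T,c_0)$ for vector, axial and tensor $\Gamma$. This covariant assignment is a choice, and the uniqueness statement covers only the scalar-diquark part. The added term has the form of the $F_2$ or $B_T$ term in Eq. (10), so it enters the twist-4 GPDs with the coefficients in Eq. (11). Equation (19) then gives

$$
\begin{aligned}
&H^\nu=c_0\big[f_{CC}+(s-\bar x^2q)f_{BB}\big], &&E^\nu=2M\bar xc_Tf_{CB},\\
&\tilde H^\nu=c_L\big[f_{CC}-(s-\bar x^2q)f_{BB}\big],\quad &&\tilde E^\nu=2M\bar xc_L(f_{CB}+M\bar xf_{BB}),\\
&H_T^\nu=c_T(f_{CC}+\bar x^2qf_{BB}), &&\tilde H^\nu_T=-M^2\bar x^2c_Tf_{BB},\\
&E_T^\nu+2\tilde H_T^\nu=2M\bar xc_0f_{CB}, &&\tilde E_T^\nu=0.
\end{aligned} \tag{35}
$$

Each combination that enters the correlator at $\xi=0$ carries the factor required by Eq. (3). All zero-skewness twist-2 overlaps of the LFQDM are thus retained, and with them its fitted FFs. The twist-4 GPDs for $\nu=u,d$ are

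$$
\boxed{\begin{aligned}
&H_3^\nu=(1-\tau)H^\nu-2\tau E^\nu+c_0Q, &&E_3^\nu=-2H^\nu-(1-\tau)E^\nu-c_0J,\\
&\tilde H_3^\nu=-(1+\tau)\tilde H^\nu-c_LQ, &&\tilde E_3^\nu=-(1+\tau)\tilde E^\nu+c_LJ,\\
&H_{3T}^\nu=(1+\tau)H_T^\nu+c_TQ, &&E_{3T}^\nu=(1+\tau)E_T^\nu-c_TJ,\\
&\tilde H_{3T}^\nu=-H_T^\nu-E_T^\nu-(1+\tau)\tilde H_T^\nu,\quad &&\tilde E_{3T}^\nu=0.
\end{aligned}} \tag{36}
$$

No integral and no new parameter remains.

## VI. Relation with TMDs

At $\Delta=0$, the scalar diquark has $g_{1T}=2M\Phi_{CB}$ and $h_{1T}^\perp=-2M^2\Phi_{BB}$. Let a superscript $(j)$ denote the transverse moment with weight $(\mathbf k_\perp^2/2M^2)^j$. Equations (23) and (29) give the twist-4 PDFs

$$
f_3=f_1+Q,\qquad g_3=-g_1-Q,\qquad h_3=h_1+Q,\qquad
Q=2\partial_xg_{1T}^{(1)}-\partial_x^2h_{1T}^{\perp(2)}. \tag{37}
$$

The first relation is the form taken in this model by the relation of Ref. [12].

This limit provides an independent check. At fixed virtuality $k^2$, Eq. (5) gives
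$$T\equiv\mathbf k_\perp^2=x\bar xM^2-xM_X^2-\bar xk^2.$$
Thus $\partial_x^2T=-2M^2$, and $C=A+xMB$ obeys $\partial_xC=MB$. Boundary terms vanish because $T=0$ at the upper limit of $k^2$. For $0<x<1$ we find

$$
\begin{aligned}
h_3&=\int\frac{dk^2}{16\pi^2}\Big[C^2+\frac2M\partial_x(TCB)+\frac{B^2}{2M^2}\partial_x^2T^2\Big]\\
&=\int\frac{dk^2}{16\pi^2}\Big(C+\frac{B}{M}\partial_xT\Big)^2
=\int\frac{dk^2}{16\pi^2}\Big(A+\frac{p^+k^-}{M}B\Big)^2,
\end{aligned} \tag{38}
$$

where $p^+k^-=M^2-(T+M_X^2)/\bar x$. This agrees with the direct overlap of the bad components, since $\not v\chi=\not v\,(A+Bp^+k^-/M+B\not k_\perp)u$.

Moreover, $f_3=g+h_3$ and $g_3=g-h_3$, with $g\ge0$. Every covariant vertex therefore satisfies $f_3\ge|g_3|$ and saturates $f_3-g_3\ge2|h_3|$.

## VII. Discussion

### A. GPDs

**Support and polynomiality.** Since $\beta\ge0$ and $|\alpha|\le1-\beta$, the support lies in $-|\xi|\le x\le1$. The $j$-th moment of a bracket inserts $(\beta+\alpha\xi)^j$ in Eq. (14), and each derivative lowers the degree by one. The exchange symmetry makes $h_-$ and $I$ odd in $\xi$, and the other building blocks even.

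The moments of $\tilde E_{3T}$ are therefore odd polynomials in $\xi$, and those of the other seven GPDs are even polynomials. The degree is at most $j$, except that $H_3$ and $E_3$ may contain opposite terms of degree $j+1$.

**Zero modes.** At $\xi=0$, write $Q=\partial_xQ_1+\partial_x^2Q_2$ as in Eq. (21). For rational vertices, $Q_1$ and $Q_2$ are smooth on $[0,1]$, vanish at least as $\bar x^3$ at $x=1$, and are zero for $x<0$. The singular part of $Q$ is thus

$$
Q_{\rm sing}=\big[Q_1(0^+)+Q_2'(0^+)\big]\delta(x)+Q_2(0^+)\,\delta'(x). \tag{39}
$$

At $t=0$, Eq. (29) gives
$$Q_2(0^+)=\frac{1}{32\pi^3M^2}\int d^2\mathbf k_\perp\,\mathbf k_\perp^4\,B(-\mathbf k_\perp^2)^2.$$
This is positive for every nonzero $B$. The scalar-diquark $H_3$, $\tilde H_3$ and $H_{3T}$ then necessarily contain a $\delta'(x)$ term in the forward limit.

**Positivity.** For a covariant vertex and $x>|\xi|$, the contour in Eq. (12) can be closed on the diquark pole. This gives
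$$\mathcal F[\Gamma]=\int\frac{d^2\mathbf K_\perp}{16\pi^3\bar x}\,\bar\chi'\Gamma\chi,$$
summed over physical polarizations in the axial case. Because $\gamma^0\gamma^-$ is positive semidefinite, the twist-4 GPDs obey all Cauchy–Schwarz bounds of this overlap. Equation (32) is a closed-form example with both positivity and polynomiality.

The LFQDM weights do not come from such a vertex, and Eq. (36) is not positive everywhere. For the $d$ quark at $t=0$ and $x=10^{-3}$, the last term of $Q$ in Eq. (31) is about $-160$. The other contributions to $H_3^d/c_0$ sum to about $1$. By Eq. (38) and the uniqueness of the weights, the LFQDM wave functions cannot be of the form (5), and Eq. (36) should not be used quantitatively at small $x$.

### B. Form factors

The distributions $I$, $J$ and $Q$ are derivatives of compactly supported distributions, so their integrals vanish. The integral of $\tilde E_T$ vanishes by the exchange symmetry. Equations (23) and (36) therefore satisfy **all eight sum rules (11) exactly**, for every $\xi$ and $t$. The axial diquark satisfies them too, because the map (26) commutes with the linear relations (11).

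We now compare with the on-shell result of Ref. [15]. Its transverse integral can be done using $\langle\mathbf k_\perp^2\rangle=s$, $\langle\mathbf k_\perp^4\rangle=2s^2$ and $\langle(\mathbf k_\perp\times\mathbf\Delta_\perp)^2\rangle=2qs$. This yields

$$
\begin{aligned}
H_3^{\rm os}=\frac{c_0}{x^2M^2}\Big\{&(m^2+s-q)f_{CC}+4m\bar xq\,f_{CB}\\
&+\big[2s^2+(m^2-x^2q)s+\bar x^2q(q-m^2)\big]f_{BB}\Big\}.
\end{aligned} \tag{40}
$$

Since $a_2-1<a_1$, the $f_{BB}$ term dominates at small $x$. It behaves as $x^{-1+(q-q_0)/\kappa^2}$, times $1/L$ if $q(q-m^2)=0$, where

$$
q_0=\kappa^2(3-2a_2),\qquad 4q_0\simeq0.84\ {\rm GeV}^2\ (u),\quad 0.71\ {\rm GeV}^2\ (d). \tag{41}
$$

The integral $\int dx\,H_3^{\rm os}$ therefore **diverges for $0\le-t\le4q_0$**. The $x^2$-weighted quantities plotted in Ref. [15] are not affected.

For $q>q_0$, the integral converges and is analytic in $q$. As $q$ decreases to $q_0$, it grows as
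$$\frac{c_0\kappa^2q_0(q_0-m^2)}{M^4(q-q_0)}.$$
The right-hand side of the sum rule is analytic and finite at $q_0$. The difference of the two sides is thus a nonzero analytic function, and the on-shell result **violates the sum rule for all $-t>4q_0$**, except possibly at isolated points.

In this same range, $s^2f_{BB}$ vanishes faster than $x$ at the origin. The GPDs (36) are then ordinary integrable functions, and they satisfy Eq. (11) with no zero mode. For smaller $-t$, the distributional derivatives in Eq. (31) specify the contribution at $x=0$.

### C. Impact parameter dependent parton distributions

At $\xi=0$, the Fourier transform of Eq. (36) is also elementary. Before the $x$-derivatives are taken, each term is a polynomial in $q$ times $x^{q/\kappa^2}$. The transform amounts to the replacements

$$
x^{q/\kappa^2}\to\frac{\kappa^2}{\pi L}\,e^{-\kappa^2\mathbf b_\perp^2/L},\qquad q\to-\tfrac14\nabla_{\mathbf b_\perp}^2. \tag{42}
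$$

The terms $J$ and $Q$ redistribute these densities in $x$. By Eq. (11), the $x$-integrated densities depend only on the ordinary nucleon FFs.

## VIII. Conclusion

We have obtained all eight twist-4 quark GPDs of the proton in the covariant quark-diquark model, for general vertices, both diquark types, and all $x$ and $\xi$. They reduce to twist-2 GPDs and total derivatives, as in Eq. (23). They satisfy polynomiality, the FF sum rules and overlap positivity together.

For the LFQDM, Eq. (36) extends the three on-shell GPDs of Ref. [15] to a complete closed-form set with finite and correct FFs. It uses the prescription (34) for the vector diquark, and it loses positivity at small $x$. Fitting covariant vertices such as that of Eq. (32) to data would remove both limitations. Quark-gluon correlations and the internal structure of the diquark lie outside the present model.
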